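\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\C{\mathbb{C}}
\def\a{\alpha} \def\sm{\setminus} \def\ct{\C[t^{\pm 1}]}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Detecting the Thurston norm without fibering]{Detecting the Thurston norm without virtual fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Vidussi proved that if an irreducible 3-manifold is not a closed graph manifold, then the twisted Alexander polynomials of a single representation with finite image determine its Thurston norm. We give a short proof which starts from the same virtual RFRS property, but needs neither Agol's virtual fibering theorem nor Gabai's theorem on the Thurston norm of finite covers.
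\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N$ be a compact, connected, oriented 3-manifold whose boundary is a possibly empty union of tori. The \emph{complexity} $\chi_-(\Sigma)$ of an oriented surface is minus the Euler characteristic of what is left after discarding spheres and disks. The \emph{Thurston norm} $x_N(\phi)$ of $\phi\in H^1(N;\Z)$ is the least complexity of a properly embedded surface dual to $\phi$.

A non-zero class $\phi$ and a representation $\a\colon\pi_1(N)\to\gl(k,\C)$ determine a twisted torsion $\tau(N,\phi,\a)\in\C(t)$, see Section \ref{section:twisted}. Friedl and Kim \cite[Theorem~1.1]{FK06}, extending a Mayer--Vietoris argument of McMullen \cite{Mc02}, bounded its degree:

\begin{theorem}[Friedl--Kim]\label{thm:fk}
For all such $N$, $\phi$ and $\a$ we have
\[ \deg\tau(N,\phi,\a)\leq k\cdot x_N(\phi).\]
\end{theorem}

Our purpose is to give a simpler proof of the theorem of Friedl and Vidussi \cite[Theorem~1.2]{FV15} that this bound is attained:

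\begin{theorem}[Friedl--Vidussi]\label{mainthm}
If $N$ is irreducible and is not a closed graph manifold, then there is a representation $\a\colon\pi_1(N)\to U(k)$ with finite image such that
\[ \deg\tau(N,\phi,\a)=k\cdot x_N(\phi)\quad\text{for all }\phi\in H^1(N;\Z)\sm\{0\}.\]
\end{theorem}

The proof in \cite{FV15}, like its variant by Friedl and Nagel \cite{FN15}, rests on three deep results:
\begin{enumerate}
\item[(a)] the group $\pi_1(N)$ is virtually RFRS (Theorem \ref{thm:rfrs} below);
\item[(b)] Agol's theorem \cite{Ag08} that, given (a), every class becomes a limit of fibered classes in some finite cover;
\item[(c)] Gabai's theorem \cite{Ga83} that the Thurston norm is multiplicative under finite covers.
\end{enumerate}
The approaches to virtual fibering use least-weight normal surfaces \cite{Ag08}, perturbations of surfaces that simplify their guts \cite{FKi14}, or Linnell skew fields and Novikov rings \cite{Ki20,OS24}. Gabai proves (c) by constructing a sutured hierarchy and then building a taut foliation from it.

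We still use (a). We do not use (b) or (c), and from the proof of (c) we retain only the existence of a hierarchy. No fibration or foliation appears, nor does the Thurston norm of any cover of $N$. The one additional tool is L\"uck's approximation theorem, whose proof takes a paragraph and is included.

The idea is as follows. Cut $N$ along a norm-minimizing surface $\Sigma$ to get a manifold $M$. We want a representation for which the pairs $(M,\Sigma_\pm)$ have no homology. A rank estimate for block triangular matrices, applied along any hierarchy of $M$, shows that their Betti numbers in finite covers grow sublinearly in the degree. The same then holds after twisting by a generic character of the cover. But in a RFRS tower these twisted Betti numbers are \emph{divisible} by the degree, so they are eventually zero. Finally, by convexity, finitely many surfaces suffice.

\begin{remark}
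\begin{enumerate}
\item Friedl and Kim \cite{FK13} showed that taut sutured manifolds are twisted homology products, and Herrmann \cite{He18} proved the $\ell^2$-analogue, which is essentially Corollary \ref{cor:taut}. Both proofs depend on virtual fibering. Our contribution is to obtain these facts directly and so to reverse the order of deduction.
\item The closest precursor of Lemma \ref{lem:cut} that we know is in \cite[Section~3]{He18}, which treats a single decomposition resulting in a product. See also Duan's work \cite{Du25} on $L^2$-torsion under decompositions, which takes Herrmann's theorem as input. Long cyclic covers are used as in L\"uck's mapping torus theorem \cite{Lu94b}, and the induction along a hierarchy follows the pattern of Juh\'asz's non-vanishing theorem \cite{Ju08}.
\item The quotients in Lemma \ref{lem:divisible} are familiar from the theory of RFRS groups \cite{Ki20,OS24}, and the lemma itself is an elementary case of the integrality predicted by the Atiyah conjecture. The use of induced characters, and of a generic character to prevent cancellation, is taken from \cite{FV15}. The convexity principle in Proposition \ref{prop:finite} also appears there, as part of an algorithm.
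\end{enumerate}
\end{remark}

\subsection*{Convention.} We write $\pi=\pi_1(N)$. Spaces other than $N$ may be disconnected, and `$\pi_1$-injective' refers to each component. A \emph{finite character} is a homomorphism to $U(1)$ with finite image.

\section{The Thurston norm and sutured manifolds}

By Thurston \cite{Th86}, the function $x_N$ extends to a seminorm on $H^1(N;\R)$ which is the maximum of finitely many linear forms.

We use Gabai's sutured manifolds \cite{Ga83,Ga87}. The boundary of a sutured manifold $M$ is divided into oriented surfaces $R_-$, $R_+$ and a union $\gamma$ of annuli and tori. It is \emph{taut} if $M$ is irreducible and $R_-\cup R_+$ is incompressible and has least complexity in its class in $H_2(M,\gamma)$. It is a \emph{product} if $M=R\times[-1,1]$ with $R_\pm=R\times\{\pm1\}$.

A \emph{sutured decomposition} cuts $M$ along a suitable properly embedded oriented surface $S$. The result is a sutured manifold $M'$ whose boundary contains two copies $S_\pm$ of $S$. Let $q\colon M'\to M$ be the gluing map. By definition, $R'_-$ is obtained from $q^{-1}(R_-)\cup S_-$ by removing a collar of part of its boundary. All we need to know is that therefore
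\begin{equation}\label{equ:rminus}
R'_-\hookrightarrow q^{-1}(R_-)\cup S_-\quad\text{is a homotopy equivalence.}
\end{equation}
The existence of hierarchies is \cite[Theorem~4.2]{Ga83}:

\begin{theorem}[Gabai]\label{thm:gabai}
A taut sutured manifold without closed components can be turned into a product by finitely many sutured decompositions along incompressible surfaces.
\end{theorem}

(The incompressibility of Gabai's surfaces is automatic. Every term of his hierarchy is taut, so the boundary of a compressing disk for $S$ would bound a disk $E\subset R'_\pm$. No curve of $\partial S$ that lies in $R_\pm$ bounds a disk in $R_\pm$ or in $S$, see \cite[Correction~0.3]{Ga87}. So $E$ contains no such curve, and $E\subset S_\pm$.)

The following standard fact provides the sutured manifolds that we need.

\begin{lemma}\label{lem:surface}
Suppose that $N$ is irreducible and not a solid torus. Each non-zero $\phi\in H^1(N;\Z)$ is dual to an incompressible surface $\Sigma$ with $-\chi(\Sigma)=x_N(\phi)$ such that cutting $N$ along $\Sigma$ gives a taut sutured manifold $M$ with $R_\pm=\Sigma_\pm$.
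\end{lemma}

\begin{proof}
Note that $\partial N$ is incompressible and that spheres and disks in $N$ are null-homologous. Take a dual surface of least complexity. Cap off inessential boundary curves, discard spheres and disks, join adjacent boundary curves of opposite orientation by annuli, and compress, again discarding spheres. This does not increase the complexity. The resulting surface $\Sigma$ is incompressible, so $M$ is irreducible. A surface in $(M,\gamma)$ homologous to $\Sigma_-\cup\Sigma_+$ is dual in $N$ to $2\phi$, so its complexity is at least $2x_N(\phi)$. Thus $M$ is taut.
\end{proof}

\section{Twisted Alexander polynomials}\label{section:twisted}

\subsection{Definition of $\tau(N,\phi,\a)$}

Let $\pi$ act on $\ct^k$ through the representation $\a\otimes\phi\colon g\mapsto t^{\phi(g)}\a(g)$, and let $\Delta_j$ be the order of the $\ct$-module $H_j(N;\ct^k)$. If $\Delta_1\neq0$, then $\Delta_0\Delta_2\neq 0$ by \cite[Proposition~2.5]{FK06}, and one sets
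\[ \tau(N,\phi,\a)=\Delta_1/(\Delta_0\Delta_2).\]
Otherwise $\tau(N,\phi,\a)=0$. Equalities involving $\Delta_j$ or $\tau$ hold up to units of $\ct$.

The \emph{span} of a non-zero Laurent polynomial is its highest exponent minus its lowest exponent, and $\spn(p/q)=\spn p-\spn q$. The degree in Theorems \ref{thm:fk} and \ref{mainthm} is $\deg=\max\{0,\spn\}$, with $\deg 0=0$.

\subsection{Two ways to compute the torsion}

The next two lemmas are well known, see \cite{FK06,FV11,Mc02}.

\begin{lemma}\label{lem:product}
Let $M$ be the result of cutting $N$ along a surface $\Sigma$ dual to $\phi\neq0$. If $H_*(M,\Sigma_-;\a)=H_*(M,\Sigma_+;\a)=0$, then $\tau(N,\phi,\a)$ is non-zero and has span $-k\chi(\Sigma)$.
\end{lemma}

\begin{proof}
In the Mayer--Vietoris sequence
\[ \to H_j(\Sigma;\a)\otimes\ct\xrightarrow{\iota_--t\iota_+}H_j(M;\a)\otimes\ct\to H_j(N;\ct^k)\to\]
both $\iota_\pm$ are isomorphisms. So $\det(\iota_--t\iota_+)$ is non-zero of span $\dim H_j(\Sigma;\a)$ for every $j$, and it equals $\Delta_j$. The alternating sum of these dimensions is $k\chi(\Sigma)$.
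\end{proof}

For the rest of this section we suppose that $F=H_1(N;\Z)/\text{torsion}$ is non-trivial. The index $s$ runs over $\{1,2\}$ if $N$ is closed and over $\{1\}$ otherwise.

\begin{lemma}\label{lem:det}
There are a square matrix $B$ over $\Z[\pi]$ and elements $g_s\in\pi$, non-trivial in $F$, such that
\[ \tau(N,\phi,\a)=\frac{\det\theta(B)}{\prod_s\det\theta(g_s-1)},\qquad\text{where }\theta=\a\otimes\phi,\]
for all $\phi\ne 0$ and $\a$ for which the denominator is non-zero.
\end{lemma}

\begin{proof}
If $N$ is closed, a Heegaard splitting gives a cell structure with $1,n,n,1$ cells in dimensions $0,1,2,3$. For suitable lifts of the cells, the entries of each of $\partial_1$ and $\partial_3$ are the elements $g-1$, with $g$ running through a generating set of $\pi$. Choose a 1-cell and a 2-cell whose elements $g_1$ and $g_2$ are non-trivial in $F$, and let $B$ be the matrix of $\partial_2$ with these two cells omitted. The twisted chain complex then has a filtration whose quotients are the two-term complexes $\theta(g_1-1)$, $\theta(B)$ and $\theta(g_2-1)$, ending in degrees $0$, $1$ and $2$. If $\det\theta(B)=0$, then $H_1$ has positive rank and both sides vanish. Otherwise the formula holds because orders are multiplicative in exact sequences. If $\partial N\neq\emptyset$, argue in the same way with a spine that has $1,n,n-1$ cells.
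\end{proof}

\subsection{Reduction to finitely many classes}

A non-zero Laurent polynomial cannot vanish on all tuples of roots of unity. Applying this to a product, we see:
\begin{itemize}
\item[$(*)$] Given finitely many non-zero elements of $\C[\Z^r]$, some finite character of $\Z^r$ sends none of them to zero.
\end{itemize}

\begin{proposition}\label{prop:finite}
There are non-zero $\phi_1,\dots,\phi_m\in H^1(N;\Z)$ with the following property. If $\a\colon\pi\to\gl(k,\C)$ is such that each $\tau(N,\phi_j,\a)$ is non-zero of span $k\,x_N(\phi_j)$, then there is a finite character $\eta$ of $\pi$ with
\[\deg\tau(N,\phi,\a\otimes\eta)=k\,x_N(\phi)\quad\text{for all }\phi\in H^1(N;\Z)\sm\{0\}.\]
\end{proposition}

\begin{proof}
Put $u(\phi)=\sum_s|\phi(g_s)|$ and write $x_N+u=\max\{\ell_1,\dots,\ell_m\}$ with linear forms $\ell_j$, none of them redundant. Then $x_N+u=\ell_j$ on a non-empty open cone. In this cone we pick an integral class $\phi_j$ with all $\phi_j(g_s)\neq0$.

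Let $\a$ be as in the statement. Apply $g\mapsto [g]\,\a(g)\in\gl(k,\C[F])$ to $B$, and write the determinant as $\sum_{f\in A}a_ff$ with $A\subset F$ and all $a_f\neq0$. For a character $\eta$ of $F$, Lemma \ref{lem:det} reads
\begin{equation}\label{equ:tau}
\tau(N,\phi,\a\otimes\eta)=\frac{\sum_{f\in A}a_f\,\eta(f)\,t^{\phi(f)}}{\prod_s\det\big(t^{\phi(g_s)}\eta(g_s)\a(g_s)-1\big)}
\end{equation}
whenever the denominator is non-zero. In that case the denominator has span $k\,u(\phi)$. Taking $\eta=1$ and $\phi=\phi_j$, we find that $A\neq\emptyset$ and that the seminorm $w(\phi)=\max\phi(A)-\min\phi(A)$ satisfies $w(\phi_j)\geq k\,\ell_j(\phi_j)$.

By $(*)$ there is a finite character $\eta$ such that $\sum_{f\in A'}a_f\eta(f)\ne0$ for every non-empty $A'\subset A$ and $\det(\eta(g_s)\a(g_s)-1)\neq0$ for all $s$. Then (\ref{equ:tau}) is non-zero of span $w(\phi)-k\,u(\phi)$ for every $\phi\neq0$. It remains to show that $w=k(x_N+u)$. Theorem \ref{thm:fk} gives $w\leq k(x_N+u)$ on integral classes, hence on real classes. Conversely, for any $\phi$, any $j$ and small $\varepsilon>0$ we have
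\[ \varepsilon\,w(\phi)\geq w(\phi_j)-w(\phi_j-\varepsilon\phi)\geq k\,\ell_j(\phi_j)-k\,\ell_j(\phi_j-\varepsilon\phi)=\varepsilon k\,\ell_j(\phi).\qedhere\]
\end{proof}

\section{Homology growth}

\subsection{L\"uck's approximation theorem}

For a finite CW-pair $(X,Y)$ let $b(X,Y)$ be the sum of its Betti numbers. If $C$ is the sum of its rational chain groups and $\partial\colon C\to C$ is the boundary map, then
\begin{equation}\label{equ:rank}
b(X,Y)=\dim C-2\rank\partial.
\end{equation}
A \emph{chain} in a group is a descending sequence of normal subgroups of finite index with trivial intersection. In this section all fundamental groups are assumed to be residually finite, so that chains exist. We recall the theorem of \cite{Lu94a} together with L\"uck's proof.

\begin{theorem}[L\"uck]\label{thm:lueck}
Let $X$ be connected, and let $(X_i,Y_i)$ be the covers of $(X,Y)$, of degrees $k_i$, given by a chain in $\pi_1(X)$. Then the limit
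\[\beta(X,Y)=\lim_{i\to\infty}b(X_i,Y_i)/k_i\]
exists and does not depend on the chain.
\end{theorem}

\begin{proof}
Let $c$ be the number of cells of $X\sm Y$. The Laplacian $D_i=\partial\partial^*+\partial^*\partial$ of $(X_i,Y_i)$ is a symmetric integer matrix of size $ck_i$. Its eigenvalues lie in an interval $[0,L]$ with $L>1$ independent of $i$. Let $\mu_i$ be the measure that gives mass $1/k_i$ to each eigenvalue, counted with multiplicity, so that $\mu_i(\{0\})=b(X_i,Y_i)/k_i$. For fixed $n$ and large $i$, the diagonal entries of $D_i^n$ agree with those computed in the universal cover. So the moments of the $\mu_i$ stabilize, and the $\mu_i$ converge weakly to a measure $\mu$ that is independent of the chain. The product of the non-zero eigenvalues of $D_i$ is a positive integer, which forces $\mu_i((0,\varepsilon))\leq c\log L/|\log\varepsilon|$ for $0<\varepsilon<1$. Hence
\[ \limsup\mu_i(\{0\})\leq\mu(\{0\})\leq\mu([0,\varepsilon))\leq\liminf\mu_i(\{0\})+c\log L/|\log\varepsilon|.\]
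Now let $\varepsilon\to0$.
\end{proof}

For disconnected $X$ we define $\beta(X,Y)$ by summing over the components. Suppose that $X\to Z$ is a $\pi_1$-injective map to a connected complex. A chain in $\pi_1(Z)$, with indices $k_i$, restricts to a chain for each component of $X$. So the pullbacks $(X_i,Y_i)$ of the corresponding covers of $Z$ also satisfy
\begin{equation}\label{equ:pullback}
b(X_i,Y_i)/k_i\longrightarrow\beta(X,Y).
\end{equation}

\subsection{Sutured decompositions}

\begin{lemma}\label{lem:cut}
If $M'$ arises from $M$ by a sutured decomposition along an incompressible surface $S$, then $\beta(M,R_-)\leq\beta(M',R'_-)$.
\end{lemma}

\begin{proof}
We may assume that $M$ is connected. Triangulate $M$ with $S$ and $Y=R_-$ as subcomplexes, give $M'$ the induced cell structure, and put $Y'=q^{-1}(Y)\cup S_-$. The map $q$ is $\pi_1$-injective. It matches the cells of $M'\sm Y'$ bijectively with those of $M\sm Y$, a cell of $S$ being matched with its copy in $S_+$. Let $c$ be the number of these cells.

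Let $\psi\colon\pi_1(M)\to\Z$ be the intersection number with $S$. Take any chain in $\pi_1(M)$ and intersect its $i$-th term with $\psi^{-1}(i!\,\Z)$. This gives a new chain. Let $(M_i,Y_i)$ be its $i$-th cover, of degree $k_i$, and let $(M'_i,Y'_i)$ be the pullback under $q$. The matching identifies the total chain groups of these two pairs with one vector space $C$ of dimension $ck_i$. Their boundary maps are related by
\[ \partial=\partial'+E,\]
where $E$ records the faces that lie over $S_-$, replacing each by the cell over $S_+$ to which it is glued.

Every loop in $M_i$ has intersection number divisible by $i$ with the preimage of $S$. We can therefore label the components of $M'_i$ by elements of $\Z/i$ in such a way that a lift of $S_-$ with label $j$ is always glued to a lift of $S_+$ with label $j-1$. This gives a splitting $C=\bigoplus_{j\in\Z/i}C^j$ with
\[ \partial'(C^j)\subset C^j\quad\text{and}\quad E(C^j)\subset C^{j-1}.\]
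After shifting the labels we have $\dim C^0\leq ck_i/i$. Deleting from $\partial$ the rows and columns of $C^0$ leaves a block triangular matrix with diagonal blocks $\partial'|_{C^1},\dots,\partial'|_{C^{i-1}}$. Hence $\rank\partial\geq\rank\partial'-\dim C^0$, and (\ref{equ:rank}) yields
\[ \frac{b(M_i,Y_i)}{k_i}\leq\frac{b(M'_i,Y'_i)}{k_i}+\frac{2c}{i}.\]
Let $i\to\infty$ and apply (\ref{equ:pullback}) and (\ref{equ:rminus}).
\end{proof}

\begin{corollary}\label{cor:taut}
If $M$ is a taut sutured manifold without closed components, then $\beta(M,R_-)=\beta(M,R_+)=0$.
\end{corollary}

\begin{proof}
A product has $\beta(M,R_-)=0$, so Theorem \ref{thm:gabai} and Lemma \ref{lem:cut} give the claim for $R_-$. Reversing the orientations of $R_\pm$ exchanges their roles and preserves tautness.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\subsection{RFRS groups}

For a group $G$ let $K(G)$ be the kernel of $G\to H_1(G;\Q)$. Following Agol \cite{Ag08}, a group $G_0$ is \emph{RFRS} if it has a chain $G_0\supset G_1\supset\cdots$ with $K(G_i)\subset G_{i+1}$ for all $i$. The deep input that we share with \cite{FV15} is the following.

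\begin{theorem}[Agol, Liu, Przytycki--Wise, Wise]\label{thm:rfrs}
If $N$ is irreducible and is not a closed graph manifold, then $\pi$ has a RFRS subgroup $G_0$ of finite index.
\end{theorem}

Indeed, $\pi$ is virtually special by \cite{Ag13,Wi21} in the hyperbolic case, by \cite{PW18} in the mixed case, and by \cite{Liu13,PW14} for graph manifolds with boundary. Virtually special groups are virtually RFRS by \cite{HW08} and the group-theoretic result \cite[Theorem~2.2]{Ag08}.

From now on $N$ is as in Theorem \ref{thm:rfrs}, and we fix such a chain. Since $G\subset G'$ implies $K(G)\subset K(G')$, we may replace each $G_i$ by the intersection of its conjugates in $\pi$. Then $(G_i)$ is a chain in $\pi$; in particular all subgroups of $\pi$ are residually finite. We write
\[ k_i=[\pi:G_i],\qquad K_i=K(G_i),\qquad F_i=G_i/K_i,\qquad\Gamma_i=G_0/K_i.\]
Thus $K_i$ is normal in $\pi$, and $F_i$ is a finitely generated free abelian group of index $k_i/k_0$ in $\Gamma_i$. The \emph{rank} of a $\Q[F_i]$-module is its dimension after tensoring with the quotient field of $\Q[F_i]$.

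\begin{lemma}\label{lem:divisible}
The rank over $\Q[F_i]$ of any finitely generated right $\Q[\Gamma_i]$-module is divisible by $k_i/k_0$.
\end{lemma}

\begin{proof}
The successive quotients of $G_0\supset K_0\supset\dots\supset K_i$ are finitely generated free abelian, because $K_j/K_{j+1}\subset F_{j+1}$. Thus $\Lambda=\Q[\Gamma_i]$ is an iterated skew Laurent polynomial ring over $\Q$, and comparing leading terms shows that it has no zero divisors. For $a\neq0$ the right ideal $a\Lambda\cong\Lambda$ therefore has the same rank $k_i/k_0$ as $\Lambda$, so $\Lambda/a\Lambda$ has rank zero. Hence every cyclic module has rank $k_i/k_0$ or $0$. A finitely generated module has a finite filtration with cyclic quotients, and rank is additive.
\end{proof}

\subsection{From sublinear growth to vanishing}

\begin{proposition}\label{prop:vanish}
Let $(X,Y)$ be a finite CW-pair with a $\pi_1$-injective map $X\to N$. If $\beta(X,Y)=0$, then $H_*(X,Y;\a)=0$ for some representation $\a\colon\pi\to U(k)$ with finite image.
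\end{proposition}

\begin{proof}
Pull back to $(X,Y)$ the cover of $N$ with group $K_i$, and let $(C,\partial)$ be the total rational chain complex of the resulting pair. It is finitely generated and free over $\Q[\pi/K_i]$, hence also over the Noetherian ring $\Q[F_i]$. So its homology is a finitely generated $\Q[\Gamma_i]$-module. By Lemma \ref{lem:divisible}, the rank
\[ r_i=\rank C-2\rank\partial\]
of this homology over $\Q[F_i]$ is a multiple of $k_i/k_0$.

For a character $\rho$ of $F_i$ let $\a_\rho$ be the representation of $\pi$ induced from $\rho\colon G_i\to U(1)$. Applying $\rho$ to the matrix of $\partial$ over $\Q[F_i]$ gives the complex $C\otimes_{\Q[F_i]}\C$, which computes $H_*(X,Y;\a_\rho)$. This specialization cannot raise the rank of the matrix, so
\[ r_i\leq\dim H_*(X,Y;\a_\rho).\]
Equality holds if $\rho(P_i)\neq0$, where $P_i\in\Q[F_i]$ is a non-zero minor of $\partial$ of maximal size (with $P_i=1$ if $\partial=0$).

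For trivial $\rho$ the right-hand side is $b(X_i,Y_i)$, where $(X_i,Y_i)$ is pulled back from the cover with group $G_i$. By (\ref{equ:pullback}) we get $r_i/k_i\to0$. As $r_i/k_i$ is a multiple of $1/k_0$, there is an $i$ with $r_i=0$. By $(*)$ we can pick a finite character $\rho$ with $\rho(P_i)\neq0$, and then $H_*(X,Y;\a_\rho)=0$. Finally, $\a_\rho$ acts by monomial matrices whose non-zero entries lie in the finite group $\rho(F_i)$. It is therefore unitary and has finite image.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $x_N$ vanishes identically, then the trivial representation works by Theorem \ref{thm:fk}. So we may assume that $b_1(N)>0$ and that $N$ is not a solid torus.

Let $\phi_1,\dots,\phi_m$ be the classes of Proposition \ref{prop:finite}. For each $\phi_j$, Lemma \ref{lem:surface} provides a surface $\Sigma^j$ and a taut sutured manifold $M^j$. This manifold has no closed components and is $\pi_1$-injective in $N$. Let $(X,Y)$ be the disjoint union of the $2m$ pairs $(M^j,\Sigma^j_\pm)$. By Corollary \ref{cor:taut} we have $\beta(X,Y)=0$. Proposition \ref{prop:vanish} then gives a representation $\a\colon\pi\to U(k)$ with finite image such that $H_*(M^j,\Sigma^j_\pm;\a)=0$ for all $j$ and both signs. By Lemma \ref{lem:product}, each $\tau(N,\phi_j,\a)$ is non-zero of span $-k\chi(\Sigma^j)=k\,x_N(\phi_j)$.

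Proposition \ref{prop:finite} now supplies a finite character $\eta$ such that
\[ \deg\tau(N,\phi,\a\otimes\eta)=k\cdot x_N(\phi)\quad\text{for all }\phi\in H^1(N;\Z)\sm\{0\}.\]
The representation $\a\otimes\eta$ is again unitary with finite image.
\end{proof}

\end{document}
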